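\documentclass[reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of the H\'enon--Lane--Emden conjecture]{A short proof of the polyharmonic H\'enon--Lane--Emden conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the system $(-\Delta)^mu=|x|^\alpha v^p$, $(-\Delta)^mv=|x|^\beta u^q$ has no positive classical solution in $\R^n$ when $p,q\ge1$, $pq>1$, $\alpha,\beta\ge0$, and $\frac{n+\alpha}{p+1}+\frac{n+\beta}{q+1}>n-2m$. The known approach rests on a pressure estimate, proved by averaging over directions and discarding the long level intervals of the sources. We use the radial direction alone and keep every interval. This is possible because a solution, once cut off to a thin spherical shell, is still an approximate supersolution, and compactly supported approximate supersolutions satisfy a Pohozaev inequality.
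\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

The subject of this paper is the system
\begin{equation}\label{eq_main}
(-\Delta)^mu=|x|^\alpha v^p,\qquad(-\Delta)^mv=|x|^\beta u^q\qquad\text{in }\R^n,
\end{equation}
with $p,q\ge1$, $pq>1$, and $\alpha,\beta\ge0$. If $(u,v)$ solves it, so does the pair $u_R(x)=R^{\sigma_1}u(Rx)$, $v_R(x)=R^{\sigma_2}v(Rx)$, where the positive numbers $\sigma_1,\sigma_2$ are determined by
\begin{equation}\label{eq_sigma}
p\sigma_2=\sigma_1+2m+\alpha,\qquad q\sigma_1=\sigma_2+2m+\beta.
\end{equation}
The polyharmonic H\'enon--Lane--Emden conjecture of Fazly \cite{Fa14} and Phan \cite{Ph15} predicts that positive solutions do not exist in the subcritical range
\begin{equation}\label{eq_sub}
\frac{n+\alpha}{p+1}+\frac{n+\beta}{q+1}>n-2m.
\end{equation}
Outside this range there are positive radial solutions, by work of Villavert \cite{Vi14}; see also \cite[Corollary 1.2]{Le26}.

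For $m=1$ and $\alpha=\beta=0$ this is the Lane--Emden conjecture. It was established for radial solutions by Mitidieri \cite{Mi93}, in dimension three by Serrin and Zou \cite{SZ96} and Pol\'a\v{c}ik, Quittner, and Souplet \cite{PQS07}, and in dimension four by Souplet \cite{So09}. The preprint \cite{OAI26} settled the case $m=1$ in all dimensions, with weights. Its method was carried over to fractional orders by Mei and Wei \cite{MW26} and by Li, Lu, and Zhang \cite{LLZ26}, and to $m\ge2$ by Hu, Long, and Zou \cite[Corollary 1.4]{HLZ26} and by Le \cite[Theorem 1.1]{Le26}.

These works write the system in integral form and bound the energy in the unit ball by a universal constant, which is incompatible with scaling. The bound comes from a localized virial identity, whose boundary term is controlled by a \emph{pressure estimate}. That estimate is the long part of the proof; see \cite[Section 5]{OAI26} and \cite[Appendix A]{Le26}. One slices the superlevel sets of the sources into intervals and compares the intervals in pairs. To localize the comparison, one attaches a weight to each interval and discards the long ones. Showing that little is lost requires an average over shrinking caps of directions, a separate treatment of low levels, and a comparison with unequal weights.

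We show that these devices can be dropped, and obtain a short proof of the full theorem.

\begin{theorem}\label{thm_main}
Let $m,n\ge1$ be integers. Assume that $p,q\ge1$, $pq>1$, $\alpha,\beta\ge0$, and that \eqref{eq_sub} holds. Then no pair of positive functions $u,v\in C^{2m}(\R^n)$ satisfies \eqref{eq_main}.
\end{theorem}

The idea is to localize the sources instead of the intervals. After a cutoff the equations fail, and a level interval may cross the whole support. However, the comparison needs only an \emph{upper} bound for the potentials at the ends of the intervals, and this bound survives. Indeed, multiplying both sources by a suitable cutoff $\eta\le1$ multiplies the potential $u$ by about $\eta$, while the $q$-th root of the source $|x|^\beta u^q$ is multiplied by $\eta^{1/q}\ge\eta$. Long intervals are therefore harmless, and there is no need to look for a good direction. We slice along rays from the origin, in the variable $\log|x|$. In this variable the virial identity has a sign that makes further localization unnecessary.

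The plan of the proof and the two-interval inequality, Lemma \ref{lem_two}, are due to \cite{OAI26}. We need only the case of equal weights in \cite[Lemma 4.1]{OAI26}. The monotonicity behind it also underlies continuous Steiner symmetrization \cite{Br95,CHVY19}. The reduction to an integral system combines the test function method \cite{MP01} with the representation argument of Caristi, D'Ambrosio, and Mitidieri \cite{CDM08}. It avoids the super polyharmonic property proved in \cite{Le26}, as was already done in \cite{HLZ26}. Logarithmic variables for Riesz kernels are classical \cite{Li83}, and our last step uses a standard point selection, similar to the doubling argument of \cite{PQS07}. What is new is the inequality for supersolutions, Proposition \ref{prop_super}, and its application to cut-off sources on a thin shell. All the ingredients just listed are proved below.

Section \ref{sec_reduction} turns \eqref{eq_main} into an integral system on a cylinder. Section \ref{sec_interval} contains the inequality for supersolutions, and Section \ref{sec_integral} the proof of Theorem \ref{thm_main}.

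\section{Reduction to the integral system}\label{sec_reduction}

Let $(u,v)$ be a positive $C^{2m}$ solution of \eqref{eq_main}, with exponents as in Theorem \ref{thm_main}. Constants denoted by $C$ depend only on $n,m,p,q,\alpha,\beta$. We put
\[
\nu=n-2m,\qquad a=\frac1{q+1},\qquad b=\frac1{p+1},\qquad\gamma=a(n+\beta)+b(n+\alpha)-\nu,
\]
so that \eqref{eq_sub} reads $\gamma>0$. Fix $\psi\in C_c^\infty(B_2)$ with $0\le\psi\le1$ and $\psi=1$ on $B_1$.

\begin{lemma}\label{lem_mass}
We have $\nu>0$,
\begin{equation}\label{eq_mass}
\int_{B_R}|x|^\alpha v^p\,dx\le CR^{\nu-\sigma_1},\qquad\int_{B_R}|x|^\beta u^q\,dx\le CR^{\nu-\sigma_2}\qquad(R>0),
\end{equation}
and
\begin{equation}\label{eq_tail}
\int_{|x|\ge1}|x|^{-\nu}\big(|x|^\alpha v^p+|x|^\beta u^q\big)\,dx\le C.
\end{equation}
\end{lemma}

\begin{proof}
The numbers $i=2mp(q+1)/(pq-1)$ and $j=2mq(p+1)/(pq-1)$ exceed $2m$ and satisfy $q(i-2m)=j$ and $p(j-2m)=i$. Let $A=\int\psi^i|x|^\alpha v^p$ and $B=\int\psi^j|x|^\beta u^q$. Since $\beta\ge0$ and $q\ge1$, integration by parts and H\"older's inequality give
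\[
A=\int u\,(-\Delta)^m(\psi^i)\le C\int_{1\le|x|\le2}\psi^{i-2m}u\le CB^{1/q}.
\]
Likewise $B\le CA^{1/p}$. As $pq>1$, we get $A+B\le C$. Applied to $(u_R,v_R)$, this is \eqref{eq_mass}. If $\nu\le0$, the right sides of \eqref{eq_mass} tend to zero as $R\to\infty$, which contradicts positivity. Summing \eqref{eq_mass} over dyadic annuli gives \eqref{eq_tail}, because $\sigma_1,\sigma_2>0$.
\end{proof}

Since $n>2m$, the operator $(-\Delta)^m$ has the fundamental solution $K(z)=c_0|z|^{-\nu}$ with $c_0>0$ \cite[Chapter V, \S1]{St70}.

\begin{lemma}\label{lem_repr}
At every point of $\R^n$,
\begin{equation}\label{eq_repr}
u=K*(|x|^\alpha v^p),\qquad v=K*(|x|^\beta u^q).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$, let $R>2|x|$, and put $K_R(y)=K(y-x)\psi((y-x)/R)$. Then $(-\Delta)^mK_R=\delta_x+\rho_R$, where $|\rho_R|\le CR^{-n}$ and $\rho_R$ is supported in $\{R/2\le|y|\le3R\}$. We pair this identity with $u\in C^{2m}$ and use H\"older's inequality, \eqref{eq_mass}, and \eqref{eq_sigma}:
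\[
\Big|\int K_R\,|y|^\alpha v^p\,dy-u(x)\Big|=\Big|\int\rho_Ru\,dy\Big|\le C\Big(R^{-n-\beta}\int_{B_{3R}}|y|^\beta u^q\,dy\Big)^{1/q}\le CR^{-\sigma_1}.
\]
Let $R\to\infty$, using \eqref{eq_tail} and dominated convergence. The formula for $v$ follows by symmetry.
\end{proof}

We now pass to the cylinder $\cC=\R\times\mathbb{S}^{n-1}$, with the measure $d\xi=ds\,d\theta$. Its points $\xi=(s,\theta)$ and $\xi'=(s',\theta')$ correspond to $x=e^s\theta$ and $y=e^{s'}\theta'$, so $dx=|x|^n\,d\xi$. We always write $h=s-s'$. Define
\[
U=|x|^{\nu/2}u,\qquad V=|x|^{\nu/2}v,\qquad f=|x|^{n+\beta-\nu/2}u^q,\qquad g=|x|^{n+\alpha-\nu/2}v^p,
\]
and
\[
k(\xi,\xi')=(|x||y|)^{\nu/2}K(x-y)=c_0\,(2\cosh h-2\theta\cdot\theta')^{-\nu/2},\qquad TG(\xi)=\int_\cC k(\xi,\xi')G(\xi')\,d\xi'.
\]
Then \eqref{eq_repr} becomes
\begin{equation}\label{eq_cyl}
U=Tg,\qquad V=Tf,\qquad f=e^{\lambda_1s}U^q,\qquad g=e^{\lambda_2s}V^p,
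\end{equation}
with $\lambda_1=n+\beta-(q+1)\nu/2$ and $\lambda_2=n+\alpha-(p+1)\nu/2$. Note that
\begin{equation}\label{eq_lambda}
a\lambda_1+b\lambda_2=\gamma.
\end{equation}
The kernel $k$ is symmetric, even in $h$, and decreasing in $|h|$. Since $2\cosh h-2\ge h^2$, it also satisfies $|h|^\nu k\le c_0$. In double integrals over $\cC\times\cC$, the functions $f,F$ are evaluated at $\xi$ and the functions $g,G$ at $\xi'$.

\section{The interval comparison}\label{sec_interval}

We begin with two intervals on the real line.

\begin{lemma}\label{lem_two}
Let $w\in C^1(\R)$ be even and nonincreasing on $[0,\infty)$, and let $I=(s_-,s_+)$ and $J=(s'_-,s'_+)$ be bounded intervals. Then
\begin{equation}\label{eq_two}
\int_{I\times J}2w(h)\,ds\,ds'\le\int_{I\times J}\Big(|hw'(h)|+\frac12\sum_\pm w(s_\pm-s')+\frac12\sum_\pm w(s-s'_\pm)\Big)\,ds\,ds'.
\end{equation}
\end{lemma}

\begin{proof}
Let $c_I,c_J$ be the midpoints. The vector field $w(s-s')\,(s-c_I,\,s'-c_J)$ has divergence $2w-|hw'|-(c_I-c_J)w'$, and its flux out of $I\times J$ equals the integral of the two sums in \eqref{eq_two}. It is therefore enough to show that
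\[
(c_I-c_J)\int_{I\times J}w'(s-s')\,ds\,ds'=(c_I-c_J)\big(H(s_+)-H(s_-)\big)\le0,
\]
where $H(s)=\int_Jw(s-s')\,ds'$. The function $H$ is even about $c_J$, and $H'(s)=w(s-s'_-)-w(s-s'_+)\le0$ for $s\ge c_J$. Thus $H$ is a nonincreasing function of $|s-c_J|$. Since $|s_+-c_J|-|s_--c_J|$ has the sign of $c_I-c_J$, the inequality follows.
\end{proof}

Adding up this lemma over all level intervals gives a one-sided form of the Pohozaev identity for dilations in $s$. It does not require an equation.

\begin{proposition}\label{prop_super}
Let $F,G\in C_c(\cC)$ be nonnegative, and suppose that for some constants $\Lambda,M\ge0$
\[
TG\le\Lambda F^{1/q}+M\quad\text{on }\{F>0\},\qquad TF\le\Lambda G^{1/p}+M\quad\text{on }\{G>0\}.
\]
Then
\[
2\iint k\,FG\le\iint|h\,\partial_hk|\,FG+\Lambda\int_\cC\Big((1-a)F^{1+1/q}+(1-b)G^{1+1/p}\Big)+M\int_\cC(F+G).
\]
\end{proposition}

\begin{proof}
For $\xi=(s,\theta)$ and $0<t<F(\xi)$, let $(s_-,s_+)$ be the component of the bounded open set $\{F(\cdot,\theta)>t\}$ that contains $s$, and put $\xi_\pm=(s_\pm,\theta)$. By continuity, $F(\xi_\pm)=t$. The functions $s_\pm$ are semicontinuous in $(\xi,t)$, hence measurable. Define $\xi'_\pm$ in the same way for $0<t'<G(\xi')$.

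Fix $t,t'>0$ and $\theta\ne\theta'$. Apply Lemma \ref{lem_two}, with $w$ equal to $k$ as a function of $h$, to each component $I$ of $\{F(\cdot,\theta)>t\}$ and each component $J$ of $\{G(\cdot,\theta')>t'\}$. Sum over these countably many pairs, and integrate in $t,t',\theta,\theta'$. All terms are nonnegative, so Tonelli's theorem gives
\[
2\iint k\,FG\le\iint|h\,\partial_hk|\,FG+\frac12\sum_\pm\int_\cC\int_0^{F(\xi)}TG(\xi_\pm)\,dt\,d\xi+\frac12\sum_\pm\int_\cC\int_0^{G(\xi')}TF(\xi'_\pm)\,dt'\,d\xi'.
\]
By hypothesis $TG(\xi_\pm)\le\Lambda t^{1/q}+M$, and $\int_0^Ft^{1/q}\,dt=(1-a)F^{1+1/q}$. The last sum is estimated in the same way.
\end{proof}

\section{The integral system}\label{sec_integral}

In this section we prove Theorem \ref{thm_main}. Suppose that $\gamma>0$ and that a positive solution exists. The measure
\[
d\pi=k\,fg\,d\xi\,d\xi'=K(x-y)\,|x|^\beta u(x)^q\,|y|^\alpha v(y)^p\,dx\,dy
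\]
has marginals $fU\,d\xi$ and $gV\,d\xi'$. For a Borel set $Y\subset\R$ we write $\int_Y$ for the integral over $Y\times\mathbb{S}^{n-1}$, and we define the energy
\[
\cE(Y)=\int_Y(fU+gV)=\iint\big(\one_Y(s)+\one_Y(s')\big)\,d\pi.
\]
The function
\[
E(t)=\cE\big((-\infty,t)\big)=\int_{|x|<e^t}\big(|x|^\beta u^{q+1}+|x|^\alpha v^{p+1}\big)\,dx
\]
is finite, positive, continuous, and increasing. By \eqref{eq_sigma}, the energy $\cE_R$ of $(u_R,v_R)$ satisfies
\begin{equation}\label{eq_scaling}
\cE_R(Y)=R^\kappa\,\cE(Y+\log R),\qquad\kappa=\sigma_1+\sigma_2-\nu.
\end{equation}
Also by \eqref{eq_sigma}, $\sigma_1=a(\kappa+n+\beta)$ and $\sigma_2=b(\kappa+n+\alpha)$. Adding these gives $(1-a-b)\kappa=\gamma$. Since $pq>1$ means $a+b<1$, we have $\kappa>0$.

Let $0<L\le1/4$. We work with a shell and its two edges,
\[
S=[0,L],\qquad\Sigma=[0,2L^2]\cup[L-2L^2,L],
\]
and we compare the two quantities
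\[
P=\int_S(afU+bgV),\qquad Q=\iint_{s,s'\in S}|h\,\partial_hk|\,fg.
\]
No constant $C$ below depends on $L$ or on the solution.

\medskip
\noindent\textit{Step 1: distant pairs.} Let $\cD$ be the set of pairs $(\xi,\xi')$ with
\[
|h|\ge L^2,\qquad\min\{s,s'\}\le1,\qquad\max\{s,s'\}\ge0.
\]
For such a pair, one of $x,y$ lies in $\overline{B_e}$, the point of larger modulus lies outside $B_1$, and
\[
|x-y|\ge(1-e^{-L^2})\max\{|x|,|y|\}\ge\tfrac12L^2\max\{|x|,|y|\}.
\]
Hence \eqref{eq_mass} and \eqref{eq_tail} give the first of the bounds
\begin{equation}\label{eq_far}
\pi(\cD)\le CL^{-2\nu},\qquad\int_S(f+g)\le C.
\end{equation}
The second is immediate from \eqref{eq_mass}.

\medskip
\noindent\textit{Step 2: the virial inequality.} We claim that
\begin{equation}\label{eq_virial}
\frac{\gamma L}2E(0)\le P-Q+CL\,\cE(S)+CL^{-2\nu}.
\end{equation}
Let $\phi(s)=\min\{L,(L-s)_+\}$, so that $\phi'=-\one_S$ almost everywhere.

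The source $|x|^\alpha v^p$ is locally bounded and satisfies \eqref{eq_tail}, and $\nabla K$ is locally integrable because $2m>1$. So \eqref{eq_repr} can be differentiated under the integral sign, and $|\nabla K|*(|x|^\alpha v^p)$ is locally bounded. Since
\[
\partial_hk=(|x||y|)^{\nu/2}\Big(\frac\nu2K(x-y)+x\cdot\nabla K(x-y)\Big),
\]
it follows that $\partial_sU=\int\partial_hk\,g\,d\xi'$, and that $|x|^{-\nu/2}\int|\partial_hk|\,g\,d\xi'$ is bounded for $s\le1$. As $|x|^{\nu/2}f\,d\xi=|x|^\beta u^q\,dx$, the function $\phi(s)\,\partial_hk\,fg$ is integrable on $\cC\times\cC$. In particular $Q<\infty$. Likewise $\partial_{s'}V=-\int\partial_hk\,f\,d\xi$, and $\phi(s')\,\partial_hk\,fg$ is integrable. Therefore
\[
\int_\cC\phi\,(f\,\partial_sU+g\,\partial_sV)=\iint\big(\phi(s)-\phi(s')\big)\,\partial_hk\,fg\ge Q.
\]
Indeed, the last integrand is nonnegative because $\phi$ is nonincreasing and $h\,\partial_hk\le0$, and it equals $|h\,\partial_hk|\,fg$ when $s,s'\in S$.

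By \eqref{eq_cyl}, $f\,\partial_sU=a\,\partial_s(fU)-a\lambda_1fU$, and $fU=|x|^{n+\beta}u^{q+1}\to0$ as $s\to-\infty$. The corresponding facts hold for $g$ and $V$. An integration by parts thus gives
\begin{equation}\label{eq_parts}
\int_\cC\phi\,(a\lambda_1fU+b\lambda_2gV)\le P-Q.
\end{equation}
Put $E_f=\int_{(-\infty,0)}fU$ and $E_g=\int_{(-\infty,0)}gV$, so that $E_f+E_g=E(0)$. By \eqref{eq_lambda}, the left side of \eqref{eq_parts} is at least
\[
L(a\lambda_1E_f+b\lambda_2E_g)-CL\,\cE(S)\ge\frac{\gamma L}2E(0)-CL\,|E_f-E_g|-CL\,\cE(S).
\]
If exactly one of $s,s'$ is negative, then either the other belongs to $S$ or the pair belongs to $\cD$. Consequently
\[
|E_f-E_g|\le\iint\big|\one_{\{s<0\}}-\one_{\{s'<0\}}\big|\,d\pi\le\cE(S)+\pi(\cD),
\]
and \eqref{eq_virial} follows from \eqref{eq_far}.

\medskip
\noindent\textit{Step 3: the pressure estimate.} We claim that
\begin{equation}\label{eq_pressure}
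P-Q\le CL\,\cE(S)+\cE(\Sigma)+CL^{-3\nu}.
\end{equation}
Define
\[
\zeta(s)=\min\{1,L^{-2}\operatorname{dist}(s,\R\setminus S)\},\qquad F=\zeta^\nu f,\qquad G=\zeta^\nu g.
\]
Distinguishing the cases $|h|\le L^3\zeta(s)$ and $|h|>L^3\zeta(s)$, we find
\[
\zeta(s')\le\zeta(s)+L^{-2}|h|\le\max\big\{(1+L)\zeta(s),\,2L^{-3}|h|\big\}.
\]
Since $|h|^\nu k\le c_0$, this gives $\zeta(s')^\nu k\le(1+L)^\nu\zeta(s)^\nu k+CL^{-3\nu}$. Multiply by $g(\xi')$ and integrate over $s'\in S$. By \eqref{eq_cyl} and \eqref{eq_far},
\[
TG\le(1+L)^\nu\zeta^\nu U+CL^{-3\nu}.
\]
For $s\in S$ we have $\zeta^\nu U\le\zeta^{\nu/q}U=e^{-\lambda_1s/q}F^{1/q}\le(1+CL)F^{1/q}$, because $q\ge1$. The same argument applies to $TF$. Thus $F$ and $G$ satisfy the hypotheses of Proposition \ref{prop_super} with $\Lambda=1+CL$ and $M=CL^{-3\nu}$.

Both functions vanish for $s\notin S$. For $s\in S$ we have $F\le f$ and $F^{1+1/q}\le e^{\lambda_1s/q}fU\le(1+CL)fU$, and similarly for $G$. Since $\int_S\big((1-a)fU+(1-b)gV\big)=\cE(S)-P$, the proposition and \eqref{eq_far} yield
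\begin{equation}\label{eq_upper}
2\iint k\,FG\le Q+\cE(S)-P+CL\,\cE(S)+CL^{-3\nu}.
\end{equation}

On the other hand, if $s\in S\setminus\Sigma$ and $|h|<L^2$, then $\zeta(s)=\zeta(s')=1$. Hence
\[
\one_S(s)\le\zeta(s)^\nu\zeta(s')^\nu+\one_\Sigma(s)+\one_\cD,
\]
and the same holds with $s$ and $s'$ exchanged. Adding the two inequalities and integrating against $\pi$, we get
\begin{equation}\label{eq_lower}
\cE(S)\le2\iint k\,FG+\cE(\Sigma)+2\pi(\cD).
\end{equation}
Now \eqref{eq_upper}, \eqref{eq_lower}, and \eqref{eq_far} give \eqref{eq_pressure}.

\medskip
\noindent\textit{Step 4: choice of the shell and conclusion.} Let $N=3\nu+1$. By \eqref{eq_virial} and \eqref{eq_pressure}, every positive solution satisfies $E(0)\le C\cE(S)+CL^{-1}\cE(\Sigma)+CL^{-N}$. Apply this to $(u_R,v_R)$ with $R=e^t\ge1$ and divide by $R^\kappa\geq 1$. In view of \eqref{eq_scaling},
\begin{equation}\label{eq_shell}
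E(t)\le C\,\cE(t+S)+CL^{-1}\cE(t+\Sigma)+CL^{-N}\qquad(t\ge0).
\end{equation}
Let $\tau\in[0,1)$ be a maximum point of $(1-t)^NE(t)$ on $[0,1]$, and put $\ell=(1-\tau)/4$. Then $E(\tau+2\ell)\le2^NE(\tau)$. If $L\le\ell$, Fubini's theorem gives, for every Borel set $Y\subset S$,
\[
\int_\tau^{\tau+\ell}\cE(t+Y)\,dt\le|Y|\,E(\tau+2\ell)\le2^N|Y|\,E(\tau).
\]
Since $|S|=L$ and $|\Sigma|\le4L^2$, averaging \eqref{eq_shell} over $t\in[\tau,\tau+\ell]$ leads to
\[
E(\tau)\le C_1\frac L\ell\,E(\tau)+CL^{-N},
\]
with a constant $C_1\ge1$ that depends only on $n,m,p,q,\alpha,\beta$. The choice $L=\ell/(2C_1)$ gives $E(\tau)\le C\ell^{-N}$, and so
\[
E(0)\le(1-\tau)^NE(\tau)\le C.
\]
This bound holds for every positive solution, and in particular for $(u_R,v_R)$. By \eqref{eq_scaling},
\[
0<E(0)\le E(\log R)\le CR^{-\kappa}\qquad(R\ge1).
\]
As $\kappa>0$, letting $R\to\infty$ gives a contradiction. The proof of Theorem \ref{thm_main} is complete.\qed

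\begin{remark}\label{rem_riesz}
The argument also gives the Liouville theorem for general Riesz systems in \cite[Theorem 1.5]{Le26}, which we did not need above. Let $n\ge2$, $1<\mu<n$, $c_0>0$, $p,q>0$, and $\alpha,\beta\in\R$. Replace $2m$ by $\mu$ throughout and assume $\gamma>0$. Then \eqref{eq_repr} has no positive continuous solution. Three changes are required, of which the first two are taken from \cite[Section 4]{Le26}.

First, the finiteness of $u(0)$ and $v(0)$ forces $\alpha,\beta>-\mu$. Since $K\ge cR^{-\nu}$ on $B_{2R}$, the minima $u_*,v_*$ over $\overline{B_R}$ satisfy $u_*\ge cR^{\mu+\alpha}v_*^p$ and $v_*\ge cR^{\mu+\beta}u_*^q$. Thus $u_*^{1-pq}\to\infty$ as $R\to\infty$, and $u_*\le u(0)$ implies $pq>1$. The same kernel bound shows that $A=\int_{B_1}|x|^\alpha v^p$ and $B=\int_{B_1}|x|^\beta u^q$ satisfy $A\ge cB^p$ and $B\ge cA^q$. Hence $A+B\le C$, and \eqref{eq_mass} and \eqref{eq_tail} follow as before.

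Second, Step 2 needs $\nabla u$ only for $x\ne0$, together with a bound for $|x|\int|\nabla K(x-y)|\,|y|^\alpha v^p\,dy$ on $\overline{B_e}\setminus\{0\}$. Splitting the integral at $|x-y|=|x|/2$ bounds this quantity by $C_{u,v}|x|^{\mu+\alpha}+Cu(x)$, which suffices.

Third, in Step 3 take $F=\zeta^{qj}f$ and $G=\zeta^jg$ with $j=\nu\max\{1,1/q\}$. The hypotheses of Proposition \ref{prop_super} hold because $\zeta^j=(\zeta^{qj})^{1/q}$, $\zeta^{qj}\le(\zeta^j)^{1/p}$, and $|h|^jk,\,|h|^{qj}k\le c_0$ for $s,s'\in S$. The exponent $3\nu$ becomes $3\max\{j,qj\}$, and the rest is unchanged.
\end{remark}

\end{document}
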